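\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\N}{\mathrm N}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{A sharp quantitative Hasse principle for Mordell-Weil groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be generated by $r$ points of an abelian variety over a number field which are independent over the endomorphism ring. We show that a rational point of height $h$ outside $\Lambda$ stays outside $\Lambda$ modulo a set of primes of lower density $\gg(\log h)^{-r}(\log\log h)^{-1}$, and that this is best possible for every $r\ge1$. Both statements are unconditional. We also bound the least such prime, and we treat arbitrary subgroups.
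\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $F$ and an abelian variety $A/F$ of dimension $g\ge 1$, and write $\R=\End_F(A)$. A prime $v$ of good reduction, with residue field $k_v$ of order $\N v$, gives a homomorphism
\[ r_v\colon A(F)\to A_v(k_v). \]
In 2002 W.~Gajda asked whether a point $P\in A(F)$ must lie in a subgroup $\Lambda\subset A(F)$ once $r_v(P)\in r_v(\Lambda)$ for all but finitely many $v$. G.~Banaszak \cite[Theorem 1.1]{B} proved this when $\Lambda$ has a basis which is linearly independent over $\R$ and the module $\R P$ is free. A.~Perucca \cite{Pe2} removed the condition on $P$.

We determine how many exceptional primes this Hasse principle can tolerate. Let $\hat h$ be the N\'eron-Tate height of a symmetric ample line bundle on $A$, and put
\[ H=H(P):=\log\bigl(16+\hat h(P)\bigr). \]
All densities are natural densities. Constants may depend on $A$, $F$, $\Lambda$ and $\hat h$, but never on $P$.

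\begin{theorem}\label{main}
Suppose that $P_1,\dots,P_r\in A(F)$ are linearly independent over $\R$, and put $\Lambda=\sum_{i=1}^r\Z P_i$. There are constants $c,C>0$ such that, for every $P\in A(F)$, each of the statements below implies the others:
\begin{enumerate}
\item $P\in\Lambda$;
\item $r_v(P)\in r_v(\Lambda)$ for all $v$ outside a set of lower density less than $\dfrac{c}{H^r\log H}$;
\item $r_v(P)\in r_v(\Lambda)$ for all $v$ of good reduction with $\log \N v\le C H^{2g}\log H$.
\end{enumerate}
Under the Generalized Riemann Hypothesis (GRH) for Hecke $L$-functions, the range in (3) can be replaced by $\N v\le CH^{4g+2r}(\log H)^4$.
\end{theorem}

The threshold in (2) is optimal for every $r\geq 1$, including the factor $\log H$.

\begin{theorem}\label{sharp}
Let $E$ be the curve $y^2=x^3-x$ over a number field $F$ containing $\sqrt{-1}$. Let $\Lambda\subset E(F)$ be generated by $r\ge1$ points which are linearly independent over $\Z[\sqrt{-1}]$. There are points $P\in E(F)\setminus\Lambda$ of arbitrarily large height such that $r_v(P)\in r_v(\Lambda)$ for all $v$ outside a set of upper density $\ll 1/(H^r\log H)$.
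\end{theorem}

Such $F$ and $\Lambda$ exist for every $r$, since a nonzero abelian variety has infinite rank over $\overline\Q$ \cite{FJ}. In particular, no positive threshold independent of $P$ is possible in Theorem \ref{main}.

For arbitrary subgroups the answer to Gajda's question is negative \cite{JP}, \cite{BK}, but the quantitative problem still makes sense. Call a prime $v$ of good reduction a \emph{witness} for $P$ if $r_v(P)\notin r_v(\Lambda)$. Let $\delta(P)$ be the lower density of the set of witnesses, and let $\nu(P)$ be the least norm of a witness. Theorem \ref{main} says that every $P\notin\Lambda$ satisfies
\begin{equation}\label{bounds}
\begin{gathered}
\delta(P)\gg \frac1{H^r\log H},\qquad \log\nu(P)\ll H^{2g}\log H,\\
\nu(P)\ll H^{4g+2r}(\log H)^4\quad\text{under GRH}.
\end{gathered}
\end{equation}

\begin{theorem}\label{general}
Let $\Lambda\subset A(F)$ be any subgroup, and let $r$ be its rank.
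\begin{enumerate}
\item There is $\theta>0$ such that every $P\in A(F)$ with at least one witness satisfies $\delta(P)\gg H^{-\theta}$ and $\log\nu(P)\ll H^\theta$, and under GRH also $\nu(P)\ll H^\theta$.
\item If $\End_{\overline F}(A)$ is commutative, every such $P$ satisfies \eqref{bounds}.
\item For each $d\ge1$ there are $F$, $A$ and $\Lambda$ with $r=d^2+3d$ for which the density bound in (1) requires $\theta>2^{d-1}$.
\end{enumerate}
\end{theorem}

By (3) with $d=8$, the exponent $r$ in \eqref{bounds} does not extend to all subgroups of all abelian varieties.

The qualitative problem goes back to A.~Schinzel \cite{Sch}, who solved it for the multiplicative group. T.~Weston \cite{We} showed that, for a commutative endomorphism ring, a point with only finitely many witnesses lies in $\Lambda+A(F)_{\rm tor}$. Free $\R$-modules were treated in \cite{BGK}, \cite{GG} and \cite{Pe2}. P.~Jossen \cite{Jo} proved that, on a geometrically simple abelian variety, a point whose witnesses have density zero lies in $\Lambda$. Theorem \ref{general} makes all these results on abelian varieties quantitative. Combined with \cite{Jo}, it gives the conclusion of Theorem \ref{main} for every subgroup of the Mordell-Weil group of an elliptic curve.

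Detection by finitely many primes was proposed by Banaszak and P.~Kraso\'n \cite{BK}. The work closest to ours is that of M.~Sha and I.~Shparlinski \cite{SS} on elliptic curves over $\Q$. In our notation their bounds have the form $\log\nu(P)\le H^{2r+6+o(1)}$ and, under GRH, $\nu(P)\le H^{4r+12+o(1)}$. For $g=1$ the corresponding exponents in \eqref{bounds} are $2$ and $2r+4$. We do not claim that our bounds for $\nu(P)$ are optimal, and we do not make the constants explicit.

As in \cite{SS}, we apply Kummer theory at a small prime $l$ which does not divide $P$ modulo $\Lambda$. The main new step is Proposition \ref{count}, which shows that one such $l$ produces witnesses of density $\gg l^{-r-1}$, whatever the dimension and the monodromy group of $A$. It rests on theorems of Faltings, Zarhin, Serre, Wintenberger, Ribet and Bertrand, recalled in Lemma \ref{galois}.

\section{Proof of Theorem \ref{main}}

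We first show that a single witness forces a positive density of them. We use the following result of Perucca. The primes constructed in its proof form a Chebotarev set, so it holds for natural density.

\begin{lemma}[{\cite[\S3]{Pe1}}]\label{order}
Let $Z$ be a point of an abelian variety over a number field such that the Zariski closure of $\Z Z$ is connected, and let $m\ge1$. The primes $w$ for which the order of $r_w(Z)$ is prime to $m$ have positive lower density.
\end{lemma}

\begin{corollary}\label{torsion}
Let $Q_1,\dots,Q_s$ generate $\Lambda$, and put $\mathbf Q=(P,Q_1,\dots,Q_s)$. Let $W\subset A^{s+1}$ be the component of the Zariski closure of $\Z\mathbf Q$ which contains $\mathbf Q$. These three statements are equivalent:
\begin{enumerate}
\item $P$ has a witness;
\item $W$ contains a torsion point $t=(t_0,\dots,t_s)$ with $t_0\notin\sum_{i\ge1}\Z t_i$;
\item $\delta(P)>0$.
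\end{enumerate}
\end{corollary}

\begin{proof}
Write $W=t'+W^0$, with $t'$ a torsion point and $W^0$ an abelian subvariety. Let $v$ be a witness, and extend it to a place of $\overline F$. The variety $W^0$ has good reduction there. Every $\overline k_v$-point of its reduction is torsion, and lifts to a torsion point of $W^0$ because the torsion subschemes of an abelian scheme are finite and flat. Applying this to the reduction of $\mathbf Q-t'$, we find a torsion point $t\in W$ with the same reduction as $\mathbf Q$. Since $v$ is a witness, $t$ satisfies (2).

Now assume (2), and let $m$ be the order of $t$. The point $\mathbf Q-t$ generates a Zariski dense subgroup of $W^0$. Let $w\nmid m$ be a good prime of $F(t)$ at which its order is prime to $m$. Some integer $b\equiv1\pmod m$ kills $r_w(\mathbf Q-t)$, so $b\,r_w(\mathbf Q)=r_w(t)$. Reduction is injective on $m$-torsion, hence $r_w(P)\notin r_w(\Lambda)$. Lemma \ref{order} now gives (3). Clearly (3) implies (1).
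\end{proof}

Write $G_F=\Gal(\overline F/F)$, and let $\rho_l$ be its representation on the Tate module $T_lA$.

\begin{lemma}\label{galois}
After a finite extension of $F$ we have $\R=\End_{\overline F}(A)$, and the following hold.
\begin{enumerate}
\item \textup{(Faltings, Zarhin \cite{Za})} For large $l$, the $G_F$-module $A[l]$ is semisimple, with commutant $\R/l\R$.
\item \textup{(Serre, Wintenberger \cite{Wi}; see also \cite{Zy})} For large $l$, the Zariski closure $\mathcal G_l$ of $\rho_l(G_F)$ in $GL(T_lA)$ is a reductive group scheme over $\Z_l$ with connected fibres. The index of $\rho_l(G_F)$ in $\mathcal G_l(\Z_l)$ is bounded independently of $l$.
\item \textup{(Serre \cite{Se2})} The map $G_F\to\prod_l\rho_l(G_F)$ is surjective.
\end{enumerate}
Over every number field $F$ we also have:
\begin{enumerate}
\item[(4)] \textup{(Ribet \cite{Ri}, Bertrand \cite[Theorem 1]{Be})} If $\gamma\in B(F)$ generates a Zariski dense subgroup of an abelian variety $B$, then its Kummer map $\Gal(\overline F/F(B_{\rm tor}))\to\prod_lT_lB$ has open image.
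\end{enumerate}
\end{lemma}

In proving lower bounds for $\delta(P)$ and upper bounds for $\nu(P)$ we may pass to a finite extension $F'/F$. Indeed, if $w$ lies over a good prime $v$, then $w$ is a witness exactly when $v$ is. On returning to $F$, norms do not increase and lower densities drop by a factor of at most $[F':F]$. The witnesses that we produce will avoid any fixed finite set of primes. Independence of $P_1,\dots,P_r$ over $\R$ is also preserved: by Poincar\'e reducibility it means that $(P_1,\dots,P_r)$ generates a Zariski dense subgroup of $A^r$.

We therefore assume that Lemma \ref{galois} holds over $F$, and that some point of $A(F)$ generates a Zariski dense subgroup of $A$. For the moment $\Lambda$ is any subgroup of rank $r$, generated modulo torsion by $P_1,\dots,P_r$.

Choose $e\ge1$ such that $eA(F)$ is free, with a basis $\gamma=(\gamma_1,\dots,\gamma_n)$ for which the Zariski closure $B\subset A^n$ of $\Z\gamma$ is connected. To do so, first multiply by the order of the torsion subgroup and then by the number of components. For $Q\in A(F)$ write $eQ=\sum b_j\gamma_j$ with $b_j\in\Z$, and define
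\[ \pi_Q\colon B\to A,\qquad \pi_Q(x_1,\dots,x_n)=\sum b_jx_j . \]
Then $\pi_Q(\gamma)=eQ$, and $Q\mapsto\pi_Q$ is a homomorphism from $A(F)$ to $\M:=\Hom(B,A)$ with finite kernel. Some $\pi_Q$ is surjective, so $F(B_{\rm tor})=F(A_{\rm tor})$.

A compatible system of $l$-power division points of $\gamma$ in $B$ defines a Kummer cocycle $\kappa_l\colon G_F\to T_lB$. By Lemma \ref{galois}(3) and (4), there is $l_0$ such that
\begin{equation}\label{onto}
(\kappa_l,\rho_l)_{l\ge l_0}\colon\ G_F\longrightarrow\prod_{l\ge l_0}T_lB\rtimes\rho_l(G_F)\quad\text{is surjective.}
\end{equation}
We will increase $l_0$ finitely many times, independently of $P$.

Let $q=l^k$ with $l\ge l_0$. A \emph{test of level $q$} for $P$ is a pair $\psi\in\Hom(A[q],\Z/q)$, $x\in B[q]$ such that
\[ \psi(\pi_{P_1}x)=\dots=\psi(\pi_{P_r}x)=0,\qquad \psi(\pi_Px)\ne0 . \]

\begin{lemma}\label{test}
Let $v\nmid l$ be a prime of good reduction, and let $\sigma\in G_F$ be a Frobenius element at a place over $v$. Put $x=\kappa_l(\sigma)\bmod q$. If $(\psi,x)$ is a test for $P$ and $\sigma$ fixes $\psi$, then $v$ is a witness for $P$.
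\end{lemma}

\begin{proof}
For $Q\in A(F)$ we have $\pi_Qx=\sigma Q'-Q'$ for a point $Q'$ with $qQ'=eQ$. Suppose that $r_v(Q)=0$. Then $Q'$ has the same reduction as some $T\in A[q]$. The $q$-torsion points $\sigma Q'-Q'$ and $\sigma T-T$ have the same reduction, so they are equal, and hence $\psi(\pi_Qx)=0$. Thus the homomorphism $Q\mapsto\psi(\pi_Qx)$ factors through $r_v$. It kills $\Lambda$ and does not kill $P$.
\end{proof}

\begin{proposition}\label{small}
If $P$ has a test of level $q$, then
\[ \delta(P)\ge\tfrac12q^{-2g-r},\qquad \log\nu(P)\ll q^{2g}\log q, \]
and under GRH $\nu(P)\ll q^{4g+2r}(\log q)^4$. The last two bounds remain true if a fixed finite set of primes is excluded.
\end{proposition}

\begin{proof}
Let $(\psi,x)$ be the test, and let $K_0$ be the field of definition of $\psi$. Then $[K_0:F]\le q^{2g}$, and each $\chi_Q:=\psi\circ\pi_Q\circ\kappa_l$ is a homomorphism $G_{K_0}\to\Z/q$. Let $K_1/K_0$ be the abelian extension cut out by $\chi_{P_1},\dots,\chi_{P_r}$, and let $K_2/K_0$ be cut out by these together with $\chi_P$. Then $[K_1:F]\le q^{2g+r}$.

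By \eqref{onto}, some $\sigma\in G_F$ acts trivially on $A[q]$ and has $\kappa_l(\sigma)\equiv x$. Hence $K_2\ne K_1$. By Lemma \ref{test}, a good prime $v\nmid l$ with a Frobenius element in $G_{K_1}\setminus G_{K_2}$ is a witness. Chebotarev's theorem gives the bound for $\delta(P)$.

Let $S$ be a fixed finite set of rational primes containing those which ramify in $F$ and those below the bad or excluded primes. Write $n_K$ and $d_K$ for the degree and the absolute discriminant of a number field $K$. Every $K\subset K_2$ is unramified outside $S\cup\{l\}$, so $\log d_K\ll n_K\log q$ by \cite[\S1]{Se1}.

Let $K$ be $K_0$ or $K_1$, and let $\chi$ be a complex character of $\Gal(K_2/K)$, with conductor $\mathfrak f_\chi$. Its order $m$ is a power of $l$, so $\varphi(m)\ge m/2$. By the conductor-discriminant formula, $(\N\mathfrak f_\chi)^{\varphi(m)}$ is at most the absolute discriminant of the cyclic extension cut out by $\chi$. Therefore
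\begin{equation}\label{cond}
\log(d_K\N\mathfrak f_\chi)\ll n_K\log q .
\end{equation}

We use the following form of a theorem of A.~Weiss, proved by Thorner and Zaman \cite[Theorem 3.1]{TZ}. For an abelian extension $K'/K$ put $\mathcal D=2d_Kn_K^{n_K}\max_\chi\N\mathfrak f_\chi$, where $\chi$ runs over the characters of $\Gal(K'/K)$. There is an absolute constant $a$ such that, for $y\ge\mathcal D^a$, each element of $\Gal(K'/K)$ is the Frobenius of at least $y/(\mathcal D^a[K':K]\log y)$ primes of $K$ of degree one and norm at most $y$.

For $K_2/K_0$ we have $\log\mathcal D\ll q^{2g}\log q$ by \eqref{cond}. So the count exceeds $n_{K_0}(|S|+1)$ for some $y$ with $\log y\ll q^{2g}\log q$. Apply it to a nontrivial element of $\Gal(K_2/K_1)$. One of the primes counted does not lie over $S\cup\{l\}$, and the prime of $F$ below it is a witness.

Now assume GRH. For characters $\chi$ of $\Gal(K_2/K_1)$, \cite[Theorem 5.15]{IK} and \eqref{cond} give
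\[ \sum_{\N\mathfrak p\le y}\chi(\mathfrak p)\log\N\mathfrak p
 =\varepsilon_\chi\, y+O\bigl(n_{K_1}\sqrt y\,\log y\,\log(qy)\bigr), \]
where $\varepsilon_\chi$ is $1$ for trivial $\chi$ and $0$ otherwise. Within the same error we may restrict the sum to primes $\mathfrak p$ of $K_1$ of degree one which do not lie over $S\cup\{l\}$. If none of these lies over a witness, they all split in $K_2$, and the restricted sum does not depend on $\chi$. Comparing a trivial and a nontrivial $\chi$, we get $\sqrt y\ll q^{2g+r}\log y\log(qy)$. This fails when $y$ is a sufficiently large constant times $q^{4g+2r}(\log q)^4$.
\end{proof}

For $q=l$ we now replace the exponent $2g+r$ in the density bound by $r+1$. Let $\mathcal P$ be the set of primes $l\ge l_0$ which split completely in every field factor of the centre of $\R\otimes\Q$. It has positive density. Let $G_l$ be the image of $G_F$ in $GL(A[l])$. Let $\Sigma_l$ be the set of $(x,\sigma)\in B[l]\rtimes G_l$ such that $(\psi,x)$ is a test of level $l$ for $P$ for some $\psi$ fixed by $\sigma$.

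\begin{proposition}\label{count}
Assume that $P_1,\dots,P_r$ are linearly independent over $\R$, or that $\R$ is commutative. If $l\in\mathcal P$ and $P\notin\Lambda+lA(F)$, then
\[ |\Sigma_l|\gg l^{-r-1}\,\bigl|B[l]\rtimes G_l\bigr|, \]
with a constant independent of $l$ and $P$.
\end{proposition}

\begin{proof}
Put $\bar\R=\R/l\R$, $\bar\M=\M/l\M$ and $V^*=\Hom(A[l],\F_l)$. For $l_0$ large we have the following.
\begin{itemize}
\item The ring $\bar\R$ is a product of matrix algebras over $\F_l$.
\item The map $A(F)/lA(F)\to\bar\M$ is injective. If the $P_i$ are independent over $\R$, then the $\pi_{P_i}$ are independent over $\bar\R$ in $\bar\M$. Indeed, a map of finitely generated abelian groups with finite kernel is injective modulo all large $l$.
\item Some homomorphism $A^n\to B$ restricts on $B$ to multiplication by an integer prime to $l$.
\end{itemize}
By the last property, the map
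\begin{equation}\label{tensor}
V^*\otimes_{\bar\R}\bar\M\to\Hom(B[l],\F_l),\qquad \psi\otimes u\mapsto\psi\circ u,
\end{equation}
is a direct summand of the corresponding map for $A^n$, so it is an isomorphism.

By the same property, $B[l]$ is the image of an element of $M_n(\bar\R)$ acting on $A[l]^n$. So an automorphism $\tau$ of $A[l]$ which commutes with $\bar\R$ preserves $B[l]$ when it acts diagonally. It also commutes with every $\pi_Q$. Hence, for such $\tau$,
\begin{equation}\label{move}
(\psi,x)\text{ is a test}\iff(\psi\circ\tau^{-1},\tau x)\text{ is a test}.
\end{equation}

\smallskip\noindent{\bf Step 1.} \emph{We find a test made of highest weight vectors.}
Let $\mathbf G$ be the special fibre of $\mathcal G_l$. It is a connected reductive group which commutes with $\bar\R$, and $G_l$ has bounded index in $G:=\mathbf G(\F_l)$. By Lang's theorem, $\mathbf G$ has a Borel subgroup defined over $\F_l$. Let $J=TU$ be its group of $\F_l$-points, where $T$ comes from a maximal torus and $U$ from the unipotent radical.

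Choose a primitive idempotent $e_j$ in each simple factor of $\bar\R$. By Lemma \ref{galois}(1), the space $V^*e_j$ is absolutely irreducible under $G_l$, and hence under $\mathbf G$. Over $\overline\F_l$ it has a unique line stable under the Borel subgroup. By uniqueness this line is defined over $\F_l$; let $w_j$ span it. Put
\[ \Psi_j=w_j\bar\R,\qquad\Psi=\bigoplus_j\Psi_j\subset V^*. \]
The group $J$ acts on each $\Psi_j$ by a character trivial on $U$. The module $\Psi$ contains every simple right $\bar\R$-module exactly once.

Call $\psi\in\Psi$ \emph{useful} if $(\psi,x)$ is a test for some $x$. The module $\Psi$ is a direct summand of $V^*$, so by \eqref{tensor} this means that
\[ \psi\otimes\pi_P\notin\sum_i\F_l\,\psi\otimes\pi_{P_i}\quad\text{in }\Psi\otimes_{\bar\R}\bar\M . \]
We claim that a useful $\psi$ exists. By hypothesis, $\pi_P\notin\sum\F_l\pi_{P_i}$ in $\bar\M$. If $\R$ is commutative, then $\Psi\cong\bar\R$, and any generator is useful.

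In the other case we use a version modulo $l$ of the eigenvector argument of \cite{B}. Write $\bar\M=\bigoplus_i\bar\R\pi_{P_i}\oplus\M'$ and $\pi_P=\sum\alpha_i\pi_{P_i}+u$ with $u\in\M'$. Suppose that no $\psi$ is useful. Then $\psi\otimes u=0$ and $\psi\alpha_i\in\F_l\psi$ for all $\psi\in\Psi$ and all $i$. As $\bar\R$ is a direct sum of copies of the $\Psi_j$, the first condition gives $u=0$. The second shows that each $\alpha_i$ acts on the faithful module $\Psi$ as a scalar, so $\alpha_i\in\F_l$. This contradicts the hypothesis and proves the claim.

\smallskip\noindent{\bf Step 2.} \emph{We count the vectors $x$.}
Take a useful $\psi$ with the least number $k$ of nonzero components. After renumbering, $\psi=\psi_1+\dots+\psi_k$ with $\psi_j\in\Psi_j$, and $k\le2g$. For $a\in\F_l^k$ put $\psi_a=\sum a_j\psi_j$ and
\[ X_a=\{x\in B[l]:\ \psi_a(\pi_{P_i}x)=0\text{ for all }i,\quad\psi_a(\pi_Px)=1\}. \]
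If $a\in(\F_l^\times)^k$, then $\psi_a=\psi\circ z$ for a central unit $z$ of $\bar\R$. So $\psi_a$ is useful by \eqref{move}, and $X_a$ is a nonempty affine subspace of codimension at most $r+1$.

These subspaces are pairwise disjoint. Indeed, if $x\in X_a\cap X_{a'}$ with $a\ne a'$, then $x\in X_{a''}$ for every $a''$ on the line through $a$ and $a'$. Some point of this line has a zero coordinate, contrary to the minimality of $k$. Consequently
\begin{equation}\label{xs}
\Bigl|\bigcup_{a\in(\F_l^\times)^k}X_a\Bigr|\ge(l-1)^k\,l^{-r-1}\,|B[l]| .
\end{equation}

\smallskip\noindent{\bf Step 3.} \emph{We count the elements $\sigma$.}
Let $G'\subset G_l$ be the intersection of the $G$-conjugates of $G_l$. It is normal of bounded index in $G$, so it contains the $l$-group $U$ when $l_0$ is large. Let $I$ be the subgroup of $J\cap G'$ which fixes $\psi_1,\dots,\psi_k$. Then $I$ is normal in $J$, the torus $T$ maps onto $J/I$, and $[J:I]\ll l^k$.

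For $\sigma\in G$ let $\mu(\sigma)$ be the number of cosets $\tau J$ with $\sigma\in\tau I\tau^{-1}$. Then
\[ \sum_\sigma\mu(\sigma)=\frac{|G|}{[J:I]},\qquad
 \sum_\sigma\mu(\sigma)^2=\sum_{\tau J,\ \tau'J}|\tau I\tau^{-1}\cap\tau'I\tau'^{-1}| . \]
By the Bruhat decomposition, the number of $G$-orbits on pairs of cosets is bounded in terms of $g$, and each orbit contains a pair $(J,wJ)$ with $w$ normalizing $T$. The stabilizer $J_w=J\cap wJw^{-1}$ of this pair contains $T$, so $[J_w:I\cap J_w]=[J:I]$. The contribution of the orbit to the second sum is therefore at most
\[ \frac{|G|}{|J_w|}\,|I\cap J_w|=\frac{|G|}{[J:I]} . \]
By the Cauchy-Schwarz inequality, $\mu(\sigma)>0$ for $\gg|G|/[J:I]\gg l^{-k}|G|$ elements $\sigma$. All of them lie in $G'\subset G_l$.

If $\sigma\in\tau I\tau^{-1}$, then $\sigma$ fixes every $\psi_a\circ\tau^{-1}$. By \eqref{move}, $(\tau x,\sigma)\in\Sigma_l$ for every $x$ counted in \eqref{xs}. Multiplying the two counts proves the proposition.
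\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and of Theorem \ref{general}(2)]
Under the hypothesis of Theorem \ref{main}, every $P\notin\Lambda$ has a witness, by the theorem of Banaszak and Perucca recalled in the introduction. So in both theorems it remains to prove \eqref{bounds} for the points $P$ which have a witness.

The set of witnesses depends only on the class of $P$ modulo $\Lambda$. The points with a nonzero multiple in $\Lambda$ form finitely many classes, and for them \eqref{bounds} follows from Corollary \ref{torsion}.

Let $P$ be any other point. Fix a basis of $\Hom(A(F)/\Lambda,\Z)$. One of its members takes a nonzero value $m$ at $P$, and $|m|\ll\hat h(P)^{1/2}$. If $l\nmid m$, then $P\notin\Lambda+lA(F)$.

Put $Y=C_1H$, with $C_1$ a large constant. The interval $(Y,2Y]$ contains $\gg Y/\log Y$ primes of $\mathcal P$, and at most $\log|m|/\log Y$ of them divide $m$. So Proposition \ref{count} applies to at least $c_1Y/\log Y$ primes $l\le2Y$, with $c_1>0$. Any one of them gives a test of level $l\ll H$, and Proposition \ref{small} yields both bounds for $\nu(P)$.

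By \eqref{onto}, the conditions that an element of $G_F$ map into $\Sigma_l$ are independent for distinct $l$. By Lemma \ref{test} and Chebotarev's theorem, there is $c_2>0$ with
\[ \delta(P)\ge1-\bigl(1-c_2Y^{-r-1}\bigr)^{c_1Y/\log Y}\gg\frac1{Y^r\log Y}\gg\frac1{H^r\log H}. \qedhere\]
\end{proof}

Under GRH, the bound for $\nu(P)$ in Theorem \ref{main} is of the right order apart from its exponent, provided that some $Q\in A(F)$ has no nonzero multiple in $\Lambda$. Indeed, let $m$ be the product of the orders $|A_v(k_v)|$ over the good primes with $\N v\le y$. Then $mQ\notin\Lambda$, while $\nu(mQ)>y\gg H(mQ)$.

\section{Proof of Theorem \ref{sharp}}

Let $E$ and $F$ be as in the theorem, and put $\cO=\Z[\sqrt{-1}]$. In computing densities we may restrict to good primes $v$ of degree one. At such a prime the reduction is ordinary, and its Frobenius endomorphism is a Gaussian prime $\varpi_v$ of norm $\N v$. By \cite[Theorem 1]{Le},
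\begin{equation}\label{cm}
E_v(k_v)\cong\cO/(\varpi_v-1)\quad\text{as an $\cO$-module.}
\end{equation}
Each Gaussian prime occurs for at most $[F:\Q]$ primes $v$.

An upper bound for the density of witnesses requires control of infinitely many Chebotarev conditions at once. We obtain it from the sieve argument which M.~R.~Murty \cite{Mu} used to study the cyclicity of $E_v(k_v)$.

\begin{lemma}\label{tail}
\begin{enumerate}
\item If an ideal $\mathfrak a\subset\cO$ has prime power norm, then the primes $v$ with $\varpi_v\equiv1\pmod{\mathfrak a}$ have upper density $\ll1/\N\mathfrak a$.
\item The primes $v$ such that $\varpi_v\equiv1\pmod{\mathfrak a}$ for some ideal $\mathfrak a$ of norm $l^2$, with $l>y$ prime, have upper density $\ll1/y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi(X,\mathfrak a)$ count the Gaussian primes of norm at most $X$ which are congruent to $1$ modulo $\mathfrak a$. The Brun-Titchmarsh inequality for $\cO$ \cite{Sca} gives
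\[ \Pi(X,\mathfrak a)\ll\frac X{|(\cO/\mathfrak a)^\times|\log X}\qquad\text{for }\N\mathfrak a\le(\log X)^4 . \]
For prime power norm we have $|(\cO/\mathfrak a)^\times|\ge\N\mathfrak a/4$, and (1) follows.

There are at most three ideals of norm $l^2$. So in (2) the primes $l$ with $y<l\le(\log X)^2$ contribute $\ll X/(y\log X)$. An ideal $\mathfrak a$ has $\ll X/\N\mathfrak a$ nonzero elements of norm at most $4X$. Hence the larger primes $l$ contribute $\ll X/(\log X)^2$.
\end{proof}

Fix an integer $s\ge1$. For large $Y$ put $m_Y=\prod_{l\le Y}l^{a_l}$, where $a_l$ is the least integer with $l^{a_l}\ge Y^{s+2}$. By Chebyshev's estimates, $\log m_Y\asymp Y$. So for a fixed nontorsion point $Q$ we have
\begin{equation}\label{height}
H(m_YQ)\asymp Y .
\end{equation}
Suppose that $l\le Y$ and that $m_Y$ does not kill the $l$-primary part $E_v(k_v)_l$. By \eqref{cm}, $\varpi_v\equiv1\pmod{\lambda^{a_l}}$ for a prime $\lambda\mid l$ of $\cO$. Lemma \ref{tail}(1) shows that, outside a set of primes $v$ of upper density $\ll Y^{-s-1}$,
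\begin{equation}\label{kill}
m_Y\,E_v(k_v)_l=0\quad\text{for all }l\le Y .
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $P_1,\dots,P_r$ be the given generators. Take $s=r$ and $P=m_Y\sqrt{-1}\,P_1$. Then $P\notin\Lambda$, by independence.

Let $v$ be a witness satisfying \eqref{kill}. For some $l>Y$, the image of $\sqrt{-1}\,P_1$ in $D=E_v(k_v)_l$ is not in the image of $\Lambda$. This has two consequences.

First, $D$ is not a cyclic group, since every subgroup of a cyclic group is stable under all endomorphisms. So $v\nmid l$ and $\varpi_v\equiv1\pmod l$, and Frobenius acts trivially on $E[l]$. The Kummer map then identifies $D/lD$ with $E[l]$.

Second, $\Lambda$ does not map onto $D/lD$. So the value at Frobenius of the Kummer cocycle of $(P_1,\dots,P_r)$ is an element of $E[l]^r$ whose coordinates lie on a common line through $0$. The proportion of such elements is at most $(l+1)l^{-r}$.

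For large $Y$, Lemma \ref{galois}(4) shows that this cocycle maps $G_{F(E[l])}$ onto $E[l]^r$. By Chebotarev's theorem and Lemma \ref{tail}(1), the primes $v$ with both properties for a given $l$ have density $\ll l^{-2}(l+1)l^{-r}\ll l^{-r-1}$.

Use this estimate for the finitely many $l$ with $Y<l\le y$, use Lemma \ref{tail}(2) for $l>y$, and let $y\to\infty$. The witnesses for $P$ have upper density
\[ \ll Y^{-r-1}+\sum_{l>Y}l^{-r-1}\ll\frac1{Y^r\log Y}. \]
The theorem now follows from \eqref{height}.
\end{proof}

\section{Remarks on arbitrary subgroups}

For a general $\Lambda$, tests of prime level need not exist. We show that tests of level $l^k$ with bounded $k$ are enough, and then that $k$ can be very large.

\begin{proof}[Proof of Theorem \ref{general}(1)]
We use the notation of Section 2 and embed $\overline F$ in $\C$. For $Q\in A(F)$ consider the bilinear form
\[ f_Q(\psi,x)=\psi(\pi_Qx),\qquad \psi\in\Hom(H_1(A(\C),\Z),\Z),\quad x\in H_1(B(\C),\Z). \]
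After a choice of bases, $f_Q$ is a quadratic form with integer coefficients in the coordinates $z$ of $(\psi,x)$. It depends additively on $Q$.

An \emph{arc} consists of an integer $k\ge1$ and a vector $z(\epsilon)$ of polynomials with algebraic integer coefficients, such that $\epsilon^k$ divides $f_{P_i}(z(\epsilon))$ for all $i$. Let $\Lambda^*$ be the group of all $P\in A(F)$ such that $\epsilon^k$ divides $f_P(z(\epsilon))$ for every arc. Each arc defines a subgroup of $A(F)$ with torsion-free quotient. So finitely many arcs suffice to define $\Lambda^*$. Fix them, and let $K$ be a number field containing their coefficients.

\smallskip\noindent{\bf Step 1.} Let $P\notin\Lambda^*$. For one of the fixed arcs, the lowest term of $f_P(z(\epsilon))$ is $b\epsilon^j$ with $j<k$ and $0\ne b\in\cO_K$. The coefficients of this polynomial are additive in $P$, so $\log|\N_{K/\Q}b|\ll H$. Hence there is a prime $l$ with $l_0\le l\ll H$ which splits completely in $K$ and does not divide $\N_{K/\Q}b$.

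Embed $\cO_K$ in $\Z_l$. We have $A[l^k]=H_1(A(\C),\Z)/l^k$, and likewise for $B$. Under these identifications, $z(l)\bmod l^k$ is a test of level $l^k$ for $P$. Since $k$ is bounded, Proposition \ref{small} gives the required estimates.

\smallskip\noindent{\bf Step 2.} Let $P\in\Lambda^*$. We claim that some nonzero multiple of $P$ has no witness. We may assume that $P$ has infinite order, so that $f_P\ne0$. Let $Z\subset\mathbb P^r$ be the closure of the image of the rational map of projective spaces
\[ [z]\mapsto[f_P(z):f_{P_1}(z):\dots:f_{P_r}(z)] . \]

Suppose that $[1:0:\dots:0]\in Z$, and choose a point above it in the closure of the graph of this map. Through that point draw an irreducible curve over $\overline\Q$ which meets the open set $f_P\ne0$. A local parameter $\epsilon$ on its normalization gives a vector of power series $z(\epsilon)$ along which each $f_{P_i}$ vanishes to higher order than $f_P$. Truncating and clearing denominators, we obtain an arc which shows that $P\notin\Lambda^*$. This is a contradiction.

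So some homogeneous polynomial with integer coefficients vanishes on $Z$ and takes a value $a\ne0$ at $(1,0,\dots,0)$. It gives a monic equation for $af_P$ over $\Z[f_{P_1},\dots,f_{P_r}]$. Therefore, for every rational vector $z$,
\begin{equation}\label{integral}
f_{P_1}(z),\dots,f_{P_r}(z)\in\Z\quad\Longrightarrow\quad af_P(z)\in\Z .
\end{equation}

Apply Corollary \ref{torsion} to the point $aeP$ and the subgroup $\sum\Z eP_i$ of $\Lambda$. The variety $W$ is the image of $B$ under $(a\pi_P,\pi_{P_1},\dots,\pi_{P_r})$, so each torsion point $t\in W$ comes from some $x\in H_1(B(\C),\Q)$. Suppose that $t_0\notin\sum_{i\ge1}\Z t_i$. Then a character of the compact torus $A(\C)$ kills $t_1,\dots,t_r$ but not $t_0$. This character is given by an integral linear form $\psi$ on $H_1(A(\C),\Z)$, and the pair $(\psi,x)$ violates \eqref{integral}. Hence $aeP$ has no witness, as claimed.

The points of $\Lambda^*$ without a witness thus form a subgroup of finite index in $\Lambda^*$. The set of witnesses is constant on each of its cosets. By Corollary \ref{torsion}, the remaining points of $\Lambda^*$ satisfy $\delta(P)\gg1$ and $\nu(P)\ll1$.
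\end{proof}

The last construction uses matrices acting on independent points, as in \cite{JP} and \cite{BK}. Its chain of quadrics is modelled on the example of Masser and Philippon for the effective Nullstellensatz.

\begin{proof}[Proof of Theorem \ref{general}(3)]
We use the notation of Section 3, with $s=2^{d-1}$. Let $A=E^{d+1}$, and choose $F$ and a point $\mathbf Q\in A(F)$ whose coordinates are independent over $\cO$. A matrix $u\in M_{d+1}(\cO)$ defines the quadratic form $x^{\mathsf T}ux$ in $x=(x_0,\dots,x_d)$. Let $\mathcal U$ be the $\cO$-module of matrices whose quadratic form is an $\cO$-linear combination of
\[ q_1=x_1^2-x_0x_2,\quad\dots,\quad q_{d-1}=x_{d-1}^2-x_0x_d,\qquad q_d=x_d^2 . \]
Let $u_0$ be a matrix with quadratic form $x_0x_d$. Put $\Lambda=\mathcal U\mathbf Q$ and $P=m_Yu_0\mathbf Q$. The rank of $\Lambda$ is $2\binom{d+1}2+2d=d^2+3d$.

Let $\lambda$ be a prime of $\cO$, let $j\ge1$, and let $x\in(\cO/\lambda^j)^{d+1}$ have a unit coordinate. The kernel of $y\mapsto x^{\mathsf T}y$ consists of the vectors $ux$ with $u$ alternating, and all alternating matrices belong to $\mathcal U$. Hence
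\begin{equation}\label{quadric}
m_Yu_0x\notin\mathcal Ux\iff m_Yx_0x_d\notin\mathfrak b:=(q_1(x),\dots,q_d(x))\subset\cO/\lambda^j .
\end{equation}

Take $\lambda=(\xi)$ prime to $m_Y$, $j=s+1$ and $x=(1,\xi,\xi^2,\xi^4,\dots,\xi^s)$. Then $\mathfrak b=0$ and $m_Yx_0x_d\ne0$. Through $E[\lambda^j]\cong\cO/\lambda^j$ we may view $x$ as a torsion point of $A$. Since $\Z\mathbf Q$ is Zariski dense in $A$, Corollary \ref{torsion} shows that $P$ has a witness.

On the other hand, the conditions in \eqref{quadric} always force $j>s$. Indeed, they imply that $\mathfrak b$ is a proper ideal. So $x_d,x_{d-1},\dots,x_1$ are in turn divisible by $\lambda$, and $x_0$ is a unit. Modulo $\mathfrak b$, the element $x_d$ is then a unit times $x_1^s$. As $x_d\notin\mathfrak b$, we get $x_1^s\ne0$, and so $j>s$.

Let $v$ be a witness satisfying \eqref{kill}. Since $\Lambda$ is an $\cO$-module, membership fails in the $\lambda$-primary part for some prime $\lambda$ over a prime $l>Y$. By \eqref{cm}, the $\lambda$-primary parts of the coordinates of $r_v(\mathbf Q)$ generate a module isomorphic to $\cO/\lambda^j$ for some $j\geq 1$, and they define a vector $x$ satisfying the conditions in \eqref{quadric}. Hence $j>s$, and $\varpi_v\equiv1\pmod{\lambda^{s+1}}$.

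The ideal $\lambda^{s+1}$ is contained in an ideal of norm $l^2$, so both parts of Lemma \ref{tail} apply, as in Section 3. By \eqref{height}, the witnesses for $P$ have upper density
\[ \ll Y^{-s-1}+\sum_{l>Y}l^{-s-1}\ll\frac1{H^s\log H}. \]
Letting $Y\to\infty$ shows that $\theta>s=2^{d-1}$.
\end{proof}

\end{document}
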